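# The Kenig–Preiss–Toro theorem from Jensen's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenig, Preiss and Toro studied the set on which the interior and exterior harmonic measures of a two-sided locally NTA domain in $\mathbb R^n$ are mutually absolutely continuous. They proved that, up to a null set, it is asymptotically flat, and that it has dimension $n-1$ if it has positive measure. We prove this for arbitrary disjoint domains, using three short lemmas on spherical means of the Green function. The proof needs no NTA estimates, no theory of tangent measures and no monotonicity formula. Adding the Alt–Caffarelli–Friedman inequality and one symmetrization, we also obtain the stronger rectifiability theorem of Azzam, Mourgoglou, Tolsa and Volberg, without singular integral theory.

## 1. Results

Let $n\ge3$. Let $\Omega^+,\Omega^-\subset\mathbb R^n$ be disjoint domains, with harmonic measures $\omega^\pm$ and Green functions $u^\pm$ for poles $p^\pm$. We extend $u^\pm$ outside $\Omega^\pm$ as in §2. For domains that are regular for the Dirichlet problem, such as locally NTA domains, this is extension by zero.

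Let $\Gamma$ be the set of $x\in\operatorname{spt}\omega^+$ with $u^+(x)=u^-(x)=0$ for which there is $\lambda\in(0,\infty)$ such that
$$
|\omega^+-\lambda\omega^-|(B(x,r))=o\big(\omega^+(B(x,r))\big)\qquad(r\to0).\tag{1}
$$
Let $S$ be the set where $\omega^-(B(x,r))/\omega^+(B(x,r))$ tends to $0$ or to $\infty$.

A *tangent measure* of $\mu$ at $x$ is a nonzero weak limit of measures $c_j\,\mu(x+r_j\,\cdot)$, with $c_j>0$ and $r_j\to0$. It is *flat* if it is a multiple of $\mathcal H^{n-1}$ on a hyperplane through $0$. By (1), $\omega^+$ and $\omega^-$ have the same tangent measures at each point of $\Gamma$. Let $\Gamma^*$ be the set of points of $\Gamma$ at which at least one of them is flat.

**Theorem A.**

1. We have $\partial\Omega^+\cup\partial\Omega^-=\Gamma^*\cup S\cup N$, where $\omega^+\ll\omega^-\ll\omega^+$ on $\Gamma^*$, $\omega^+\perp\omega^-$ on $S$, and $\omega^\pm(N)=0$.
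2. At every $x\in\Gamma^*$, all tangent measures of $\omega^\pm$ are flat and $\omega^\pm(B(x,r))=r^{n-1+o(1)}$.
3. We have $\dim_{\mathcal H}\Gamma^*\le n-1$, and every Borel subset of $\Gamma^*$ of positive harmonic measure has dimension exactly $n-1$. In particular, if $\omega^+$ and $\omega^-$ are mutually absolutely continuous, both have dimension $n-1$.
4. Suppose that $\partial\Omega^+=\partial\Omega^-$ and that both domains satisfy the local corkscrew condition. Then all blow-ups of the boundary at points of $\Gamma^*$ are hyperplanes.

The corkscrew condition says that, locally uniformly, each small ball centred on the boundary contains a ball of comparable radius lying in the domain.

When $\Omega^+$ and $\Omega^-=\operatorname{int}(\mathbb R^n\setminus\Omega^+)$ are locally NTA, Theorem A gives the main theorem of Kenig, Preiss and Toro [KPT, Theorem 4.1, Corollary 4.1, Theorem 4.3], with the same sets. Indeed, they define $\Gamma$ by requiring that $\omega^-(B(x,r))/\omega^+(B(x,r))\to k(x)\in(0,\infty)$ and that $x$ be an $\omega^+$-Lebesgue point of $k$. Writing $\omega^-=k\omega^++\omega_s$ with $\omega_s\perp\omega^+$ shows that this is (1) with $\lambda=1/k(x)$.

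**Theorem B.** For $\omega^+$-a.e. $x\in\Gamma$ there is a vector $b(x)\neq0$ such that, as $r\to0$,
$$
r^{-1}u^+(x+ry)\to\max(b(x)\cdot y,\,0)\quad\text{in }L^1_{\rm loc}(dy).
$$
Consequently $\omega^+|_\Gamma=|b|\,\mathcal H^{n-1}|_G$ for a countably $(n-1)$-rectifiable set $G\subset\Gamma$.

### Previous proofs

The proof in [KPT] combines the NTA theory of Jerison and Kenig [JK], the blow-up analysis of Kenig and Toro [KT], Preiss's theory of tangent measures [P], and the monotonicity formula of Alt, Caffarelli and Friedman [ACF].

The strongest known result is the rectifiability statement in Theorem B, conjectured by Bishop. Azzam, Mourgoglou and Tolsa [AMT] proved it under a capacity density condition. With Volberg [AMTV] they proved it for arbitrary domains, using a compactness argument of Tolsa and Volberg [TV]. These proofs follow the scheme of [KPT] and then apply the Riesz transform criterion of Girela-Sarrión and Tolsa [GT]. Such criteria are still the method in the recent survey [T] and in the related work [LT].

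Azzam and Mourgoglou [AM] extended the flatness and dimension statements to elliptic measures on arbitrary domains. They observed that flatness determines the dimension without [ACF]. This is the most economical earlier route to Theorem A that I know, and it still rests on Preiss's theory.

### What is new

The contribution of this paper is the proofs. They make the following replacements.

| Step | Earlier proofs | Here |
|---|---|---|
| Comparing $u^\pm$ with $\omega^\pm$ | NTA estimates, or Bourgain's lemma and volume bounds | Jensen's formula |
| Harmonic approximation | Compactness of rescaled domains or Green functions | The Poisson integral (Lemma 1) |
| One flat blow-up implies all are flat | Connectedness of cones of measures and a Liouville theorem | An inequality between three spherical means (Lemma 2) |
| A flat blow-up exists a.e. | Preiss's theorem on tangents of tangents, and the structure of nodal sets | A density point and Hopf's lemma (Lemma 3) |
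| Rectifiability | [ACF] and the criterion of [GT] | [ACF] and a symmetrization (Lemma 5) |

Several ideas are borrowed. Gluing the two Green functions into a nearly harmonic function comes from [KT, KPT], and reading the dimension from flatness comes from [AM]. Lemma 2 is a Campanato-type iteration; Badger [Ba] compares harmonic polynomials with their linear parts in a related setting. Lemma 3 uses the density idea behind Preiss's theorem. Badger and Jain [BJ] normalize Green functions by Gaussian means, much as we use spherical means. The combination of antisymmetry, weak limits and differentiation in §4 is inspired by Mattila and Verdera [MV].

The proof of Theorem A is complete at the end of §3.

## 2. Classical tools and notation

We write $B_r=B(0,r)$ for the open ball, $f_+=\max(f,0)$, and $\operatorname{avg}_A f$ for the mean of $f$ over a ball or sphere $A$. Put
$$
\|f\|_s=\operatorname{avg}_{\partial B_s}|f|.
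$$
Besides interior estimates and Hopf's lemma for harmonic functions, Theorem A uses four textbook facts.

**Green functions** [AG, Chapters 5–6]. Let $\mathcal E$ be the fundamental solution, with $\Delta\mathcal E=\delta_0$. The Green function extends as $u^\pm=\mathcal E*(\omega^\pm-\delta_{p^\pm})\ge0$. Away from the pole it is subharmonic, with $\Delta u^\pm=\omega^\pm$. It vanishes outside $\Omega^\pm$ except on a polar set, which is empty for regular domains. Polar sets are null for harmonic measure, Lebesgue measure and surface measure on spheres.

**The Poisson–Jensen formula** [AG, Chapter 4]. Let $w$ be subharmonic near $\overline{B(x,r)}$. In this ball, $w$ equals its Poisson integral minus the Green potential of $\Delta w$. The Green potential of a positive measure $\mu$ is superharmonic, and its value at the centre is $\int_0^r\mu(B(x,t))\,|\partial B_t|^{-1}dt$.

**Differentiation of Radon measures** [M, Chapter 2]. For a Radon measure $\mu$, almost every point is a Lebesgue point of a given function in $L^1_{\rm loc}(\mu)$. Also $\liminf_{r\to0}r^{-n}\mu(B(x,r))>0$ for $\mu$-a.e. $x$.

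**Local dimension** [F, Proposition 2.3]. Let $\mu$ be finite, and suppose $\mu(B(x,r))=r^{d+o(1)}$ at each point of a Borel set $A$. Then $\dim_{\mathcal H}A\le d$, with equality if $\mu(A)>0$.

From now on $u=u^+$ and $\omega=\omega^+$, and all balls are small enough to avoid the poles. The sets we define are Borel, since their defining conditions can be tested on rational radii.

For $x\in\Gamma$ we have $u(x)=0$, so Jensen's formula reads
$$
m(x,r):=\operatorname{avg}_{\partial B(x,r)}u=\int_0^r\frac{\omega(B(x,t))}{|\partial B_t|}\,dt.\tag{2}
$$
The same formula holds for $u^-$ and $\omega^-$. Note that $m$ is positive and increasing in $r$. Put $D(x,r)=m(x,r)/r$.

When $x$ is fixed we drop it from the notation and set
$$
u_r(y)=\frac{u(x+ry)}{m(r)},\qquad
v_r(y)=\frac{(u^+-\lambda u^-)(x+ry)}{m(r)},\qquad
\mu_r=\Delta u_r=\frac{\omega(x+r\,\cdot)}{r^{n-2}m(r)}.
$$
Then $\|u_r\|_s=m(sr)/m(r)$. Since the domains are disjoint, $u_r=(v_r)_+$ off a polar set. Hence, for any function $f$,
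$$
\|u_r-f_+\|_s\le\|v_r-f\|_s.\tag{3}
$$
We also use that if subharmonic functions converge in $L^1_{\rm loc}$, then their Laplacians converge weakly as measures.

## 3. Proof of Theorem A

At a point of $\Gamma$, the function $u^+-\lambda u^-$ is nearly harmonic at every small scale. So either its linear part dominates, or it decays faster than linearly. The first alternative passes from one scale to the next. By Hopf's lemma, the second cannot persist on a set of positive measure.

**Lemma 1.** *Let $x\in\Gamma$. For small $r$ there is a harmonic function $h_r$ in $B_1$ such that*
$$
h_r(0)=0,\qquad \sup_{s<1}\|h_r\|_s\le3,\qquad
\varepsilon(r):=\sup_{s<1}\|v_r-h_r\|_s\to0\quad(r\to0).
$$

*Proof.* Let $P$ be the Poisson integral of $v_r$ in $B_1$, and let $g$ be the Green potential of $|\Delta v_r|$ in $B_1$. Then $|v_r-P|\le g$. Since $g$ is superharmonic, (1) and (2) give, for all $s<1$,
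$$
\|g\|_s\le g(0)=\frac1{m(r)}\int_0^r\frac{|\omega^+-\lambda\omega^-|(B(x,t))}{|\partial B_t|}\,dt\longrightarrow0.
$$
As $v_r(0)=0$, we also have $|P(0)|\le g(0)$. Finally $\|P\|_s\le\|v_r\|_1$, and $\|v_r\|_1\to2$ by (1) and Jensen's formula for $u^\pm$. Take $h_r=P-P(0)$. ∎

Let $\ell_r(y)=\nabla h_r(0)\cdot y$. Interior estimates give $|h_r(y)-\ell_r(y)|\le C_0|y|^2$ for $|y|\le1/2$, where $C_0=C_0(n)\ge1$. Therefore
$$
\|v_r-\ell_r\|_s\le C_0s^2+\varepsilon(r)\qquad(0<s\le1/2).\tag{4}
$$
Fix $\theta=1/(16C_0)$. Call a radius $r$ *good* for $x$ if
$$
D(x,\theta r)>\tfrac12D(x,r),\qquad\text{that is,}\qquad m(x,\theta r)>\tfrac\theta2\,m(x,r).
$$

**Lemma 2.** *Suppose $x\in\Gamma$ has arbitrarily small good radii. Then every sequence of radii tending to $0$ has a subsequence along which*
$$
\sup_{t\le T}\|v_r-L\|_t\to0\quad\text{for every }T<\infty,\tag{5}
$$
*where $L$ is a linear function with $\|L_+\|_1=1$.*

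*Proof.* Put $c_r=\|(\ell_r)_+\|_1$. By (3) and (4),
$$
\left|\frac{D(sr)}{D(r)}-c_r\right|\le C_0s+\frac{\varepsilon(r)}s .
$$
Taking $s=\theta$ and $s=\theta^2$ and subtracting, we get for all small $r$
$$
|D(\theta^2r)-D(\theta r)|\le\tfrac14D(r).
$$
If $r$ is good, the right side is less than $\frac12D(\theta r)$, so $\theta r$ is good too. Hence there is $r_0$ such that $r_0,\theta r_0,\theta^2r_0,\dots$ are all good. Since $\theta/2\ge\theta^{3/2}$ and $m$ is increasing, it follows that
$$
m(Rr)\le\theta^{-3}R^{3/2}\,m(r)\qquad(R\ge1,\ Rr\le r_0).
$$

Now $v_r(y)=\frac{m(Rr)}{m(r)}\,v_{Rr}(y/R)$. So (4), applied at radius $Rr$, gives a linear function $L_r$ with
$$
\|v_r-L_r\|_t\le\theta^{-3}\big(C_0t^2R^{-1/2}+R^{3/2}\varepsilon(Rr)\big)\qquad(t\le R/2).
$$
Let $R=R(r)\to\infty$ so slowly that $Rr\to0$ and $R^{3/2}\varepsilon(Rr)\to0$. The right side then tends to $0$ uniformly for bounded $t$. By (3) and $\|u_r\|_1=1$, we have $\|(L_r)_+\|_1\to1$. It remains to take a convergent subsequence of the $L_r$. ∎

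**Lemma 3.** *$\omega$-almost every $x\in\Gamma$ has arbitrarily small good radii.*

*Proof.* Suppose not. Then for some $r_0>0$ the set
$$
E=\{x\in\Gamma:\ m(x,\theta r)\le\tfrac\theta2\,m(x,r)\text{ for all }r<r_0\}
$$
has positive measure. Fix an $\omega$-density point $x\in E$ with $\liminf_{r\to0} r^{-n}\omega(B(x,r))>0$. By (2), $m(r)\ge cr^2$ for small $r$. So there are $r_j\to0$ with $m(r_j/2)\ge m(r_j)/8$, since otherwise $m(r)=O(r^3)$.

After passing to a subsequence, $h_{r_j}$ converges locally uniformly in $B_1$ to a harmonic function $h$. By Lemma 1 and (3),
$$
u_{r_j}\to h_+\ \text{ in }L^1_{\rm loc}(B_1),\qquad h(0)=0,\qquad\|h_+\|_{1/2}\ge\tfrac18 .
$$
Choose $y\in B_{1/2}$ with $h(y)>0$, and let $z$ be a zero of $h$ nearest to $y$. Then $|z-y|\le|y|$, so $z\in B_1$. Hopf's lemma in $B(y,|z-y|)$ gives $\nabla h(z)\ne0$.

In particular $h_+$ is not harmonic near $z$, so $z$ lies in the support of $\Delta h_+=\lim\mu_{r_j}$. Put $E_r=(E-x)/r$. Since $x$ is a density point, $\mu_{r_j}(B_s\setminus E_{r_j})\to0$ for each $s<1$. Hence there are points $z_j\in E_{r_j}$ with $z_j\to z$.

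Integrate the inequality defining $E$, at the point $x+r_jz_j$, against $r^{n-1}dr$. For fixed small $\rho$ and large $j$ this gives
$$
\operatorname{avg}_{B(z_j,\theta\rho)}u_{r_j}\le\tfrac\theta2\operatorname{avg}_{B(z_j,\rho)}u_{r_j}.
$$
In the limit, $\operatorname{avg}_{B(z,\theta\rho)}h_+\le\frac\theta2\operatorname{avg}_{B(z,\rho)}h_+$. But $h(z)=0$ and $\nabla h(z)\neq0$, so the ratio of these two means tends to $\theta$ as $\rho\to0$. This is a contradiction. ∎

**Proof of Theorem A.** Let $\Gamma'$ be the set of points of $\Gamma$ with arbitrarily small good radii.

*Part 2.* Let $x\in\Gamma'$. Along any subsequence as in Lemma 2, we have $u_r\to L_+$ in $L^1_{\rm loc}(\mathbb R^n)$. Therefore
$$
\mu_r\to\Delta L_+=|\nabla L|\,\mathcal H^{n-1}|_{\{L=0\}},
$$
where $|\nabla L|>0$ depends only on $n$. Thus $x\in\Gamma^*$. Moreover every tangent measure at $x$, being a nonzero limit of multiples of the $\mu_r$, is flat.

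The limits of $\|u_r\|_{1/2}$ and $\mu_r(B_1)$ do not depend on the subsequence. So, as $r\to0$,
$$
\frac{m(r/2)}{m(r)}\to\frac12,\qquad\frac{\omega(B(x,r))}{r^{n-2}m(r)}\to c(n)>0.
$$
The first limit gives $m(r)=r^{1+o(1)}$. The second, together with (1), then gives $\omega^\pm(B(x,r))=r^{n-1+o(1)}$.

It remains to check that $\Gamma^*\subset\Gamma'$. If $x\in\Gamma^*$, there are $r_j\to0$ and $c_j>0$ such that
$$
f_j(t):=c_j\,t^{1-n}\omega(B(x,tr_j))\to1
$$
for every $t>0$, boundedly on $[\theta,1]$. By (2) and Fatou's lemma,
$$
\liminf_j\frac{m(\theta r_j)}{m(r_j)}=\liminf_j\frac{\int_0^\theta f_j}{\int_0^\theta f_j+\int_\theta^1f_j}\ge\theta.
$$
So $r_j$ is good for large $j$. Hence $\Gamma^*=\Gamma'$.

*Part 1.* Let $\nu=\omega^++\omega^-$ and $f=d\omega^+/d\nu$. At a $\nu$-Lebesgue point $x$ of $f$, for every $\lambda$,
$$
\frac{\omega^+(B(x,r))}{\nu(B(x,r))}\to f(x),\qquad
\frac{|\omega^+-\lambda\omega^-|(B(x,r))}{\nu(B(x,r))}\to|f(x)-\lambda(1-f(x))|.
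$$
Also $u^\pm=0$ holds $\omega^\pm$-almost everywhere. So, up to $\nu$-null sets, $\Gamma=\{0<f<1\}$ and $S=\{f=0\}\cup\{f=1\}$. The two measures are therefore mutually absolutely continuous on $\Gamma$ and singular on $S$. Lemma 3 gives $\omega^\pm(\Gamma\setminus\Gamma^*)=0$.

*Part 3.* This follows from parts 1 and 2 and the fact on local dimension in §2.

*Part 4.* Let $x\in\Gamma^*$ and take a subsequence as in (5). Put $\Omega_r^\pm=(\Omega^\pm-x)/r$. Up to Lebesgue null sets, $\Omega^\pm_r=\{\pm v_r>0\}$. Since $v_r\to L$ in $L^1_{\rm loc}$, any ball centred on $\{L=0\}$ eventually meets both $\Omega_r^+$ and $\Omega_r^-$. It therefore meets their common boundary.

Conversely, suppose that points of the rescaled boundaries accumulate at a point $y$ with $L(y)>0$. Fix a ball about $y$ on which $L>L(y)/2$. For infinitely many of our radii it contains a corkscrew ball of $\Omega_r^-$ of a fixed size. On that ball $v_r\le0$, which contradicts (5). The case $L(y)<0$ is symmetric. So the rescaled boundaries converge to $\{L=0\}$, locally in Hausdorff distance. ∎

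## 4. Proof of Theorem B

We use the following standard estimates for a nonnegative subharmonic function $w$. They come from the Poisson kernel, Caccioppoli's inequality and a cutoff function:
$$
\sup_{\overline{B(x,r)}}w\le C\operatorname{avg}_{\partial B(x,2r)}w,\qquad
\Big(\operatorname{avg}_{B(x,r)}|\nabla w|^2\Big)^{1/2}+\frac{\Delta w(B(x,r))}{r^{n-1}}\le\frac Cr\sup_{B(x,2r)}w.\tag{6}
$$
We also need two more textbook results.

**The Alt–Caffarelli–Friedman inequality** ([ACF]; [CS, Chapter 12]). Let $w^\pm\ge0$ be continuous and subharmonic in $B(x,r)$, with $w^+w^-\equiv0$ and $w^\pm(x)=0$. Then, for $s\le r/2$,
$$
\prod_\pm\frac1{s^2}\int_{B(x,s)}\frac{|\nabla w^\pm(y)|^2}{|y-x|^{n-2}}\,dy\le C(n)\prod_\pm\frac1{r^2}\sup_{B(x,r)}(w^\pm)^2.
$$

**Approximate tangent planes** [AFP, Theorem 2.83]. Let $\mu$ be a Radon measure. Suppose that for $\mu$-a.e. $x$ the measures $r^{1-n}\mu(x+r\,\cdot)$ converge weakly, as $r\to0$, to $\vartheta(x)\mathcal H^{n-1}$ on a hyperplane through $0$, where $0<\vartheta(x)<\infty$. Then $\mu=\vartheta\,\mathcal H^{n-1}|_G$ for a countably rectifiable set $G$.

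The next lemma is the usual application of [ACF], as in [KPT, AMT].

**Lemma 4.** *There is $C_1=C_1(n)$ such that each $x\in\Gamma$ satisfies, for some $\delta>0$,*
$$
D(x,s)\le C_1D(x,r)\qquad(0<s\le r\le\delta).\tag{7}
$$

*Proof.* Testing against a cutoff function gives $\omega^\pm(B(x,s))\le Cs^{-1}\int_{B(x,2s)}|\nabla u^\pm|$. Apply Cauchy–Schwarz, the Alt–Caffarelli–Friedman inequality in $B(x,r/2)$, and (6). We obtain
$$
\prod_\pm\frac{\omega^\pm(B(x,s))}{s^{n-1}}\le C\prod_\pm\frac1r\operatorname{avg}_{\partial B(x,r)}u^\pm\qquad(s\le r/8).
$$
If the $u^\pm$ are not continuous, apply this to smooth bounded domains exhausting $\Omega^\pm$. Their Green functions increase to $u^\pm$ almost everywhere, so their Laplacians converge weakly and the inequality passes to the limit.

Multiply by $\lambda$, and use (1) and Jensen's formula for $u^\pm$. For small $r$ and $s\le r/8$ this gives $\omega(B(x,s))\le Cs^{n-1}D(x,r)$. Now (2) gives (7) for $s\le r/8$. For $r/8<s\le r$, use that $m$ is increasing. ∎

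For a nonnegative subharmonic function $w$ with $\mu=\Delta w$, define
$$
a_w(x,r)=2\operatorname{avg}_{B(x,r)}\nabla w.
$$
Thus if $L$ is linear, then $a_{L_+}(x,r)=\nabla L$ on $\{L=0\}$. We have the identity
$$
a_w(x,t)-a_w(x,s)=\frac2{|B_1|}\int_s^t\int_{B(x,r)}(y-x)\,d\mu(y)\,\frac{dr}{r^{n+1}}.\tag{8}
$$
To see it, write $w$ locally as the potential of $\mu$ plus a harmonic function. The harmonic part contributes a vector independent of $r$ to $a_w(x,r)$. By Newton's theorem, the mean of $\nabla\mathcal E(\cdot-y)$ over $B(x,r)$ is
$$
\frac{x-y}{n|B_1|\max(r,|x-y|)^n}.
$$
Its derivative in $r$ is $(y-x)/(|B_1|r^{n+1})$ for $r>|x-y|$, and $0$ for $r<|x-y|$. This proves (8).

The kernel in (8) is antisymmetric. As a result, $\mu$-averages of $a_w$ hardly depend on the scale. Put $\varphi(x)=(1-|x|)_+$.

**Lemma 5.** *Let $w\ge0$ be subharmonic in $B_5$, and let $\mu=\Delta w$. Let $F$ be a Borel set containing $0$ such that $w\le M\operatorname{dist}(\cdot,F)$ in $B_5$. Then, for $0<s<t<1$,*
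$$
\left|\int_F\varphi(x)\big(a_w(x,t)-a_w(x,s)\big)\,d\mu(x)\right|\le C(n,M)\big(t+\mu(B_1\setminus F)\big).
$$

*Proof.* Put $d=\operatorname{dist}(\cdot,F)$ and $U_r=\{d\le2r\}$. By (6) we have $\mu(B_2)\le C$, and
$$
|a_w(x,r)|\le C,\qquad\mu(B(x,r))\le Cr^{n-1}\qquad(x\in B_2\cap U_r,\ r<1).\tag{9}
$$
We compute the following integral in two ways:
$$
I=\frac2{|B_1|}\int_s^t\int_{U_r}\int_{B(x,r)}\varphi(x)\,(y-x)\,d\mu(y)\,d\mu(x)\,\frac{dr}{r^{n+1}}.
$$

First fix $x$, and put $\rho=\max(s,d(x)/2)$. By (8), integration in $y$ and $r$ gives $\varphi(x)(a_w(x,t)-a_w(x,\rho))$ if $\rho\le t$, and $0$ otherwise. This is bounded, by (9), and $\rho=s$ on $F$. So $I$ differs from the integral in the lemma by at most $C\mu(B_1\setminus F)$.

Now fix $r$ instead, and split the pairs $(x,y)$ into two classes.

* The pairs with $y\in U_r$ form a symmetric set. On it we may replace the integrand by $\frac12(\varphi(x)-\varphi(y))(y-x)$. This has size at most $r^2$ and vanishes unless $x\in B_2$. By (9), these pairs contribute at most $Cr^{n+1}$.
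* If $y\notin U_r$, then $r<d(x)\le2r$. By (9), these pairs contribute at most $Cr^n\mu(\{x\in B_1:d(x)/2\le r<d(x)\})$.

Integrating against $dr/r^{n+1}$ gives $|I|\le Ct+C(\log2)\,\mu(B_1\setminus F)$. ∎

**Proof of Theorem B.** By Theorem A and Lemma 4, it suffices to fix a small $\delta$ and treat the set $E$ of points of $\Gamma^*$ that satisfy (7).

*Step 1: the vector $b$.* For $x\in E$ and $s\le\delta/4$, (6) and (7) give
$$
|a_u(x,s)|\le CD(x,4s)\le CD(x,\delta).
$$
This is bounded on $E$, because $u$ is bounded away from its pole. Choose $s_i\to0$ such that $a_u(\cdot,s_i)$ converges weakly in $L^2(\omega|_E)$ to a Borel function $b$. Splitting $E$ into two pieces, we may assume that $b$ vanishes either everywhere or nowhere on $E$.

Let $x\in E$ be a density point of $E$ and a Lebesgue point of $b\mathbf 1_E$, both with respect to $\omega$. Almost every point of $E$ qualifies. Put $E_r=(E-x)/r$. By Lemma 2 and (6), the functions $u_r$ are locally uniformly bounded as $r\to0$. Also $\mu_r(B_1\setminus E_r)\to0$.

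*Step 2: applying Lemma 5.* Let $y\in B_5$ and $z\in E_r$ with $0<|y-z|<5$. For small $r$, use (6) and then (7) at the point $x+rz$:
$$
u_r(y)\le C\operatorname{avg}_{\partial B(z,2|y-z|)}u_r\le C|y-z|\operatorname{avg}_{\partial B(z,10)}u_r\le M|y-z|.
$$
Here $M$ does not depend on $r$. Since $0\in E_r$ and $u_r=0$ on $E_r$, it follows that $u_r\le M\operatorname{dist}(\cdot,E_r)$ in $B_5$.

By scaling, $a_{u_r}(y,s)=a_u(x+ry,rs)/D(r)$. Apply Lemma 5 to $u_r$ and $E_r$ with $s=s_i/r$, and let $i\to\infty$. With
$$
J_r=\int_{E_r}\varphi(y)\,b(x+ry)\,d\mu_r(y),
$$
we obtain, for $0<t<1$,
$$
\left|\int_{E_r}\varphi\,a_{u_r}(\cdot,t)\,d\mu_r-\frac{J_r}{D(r)}\right|\le C\big(t+\mu_r(B_1\setminus E_r)\big).\tag{10}
$$

*Step 3: the limit.* Let $r\to0$ along a subsequence as in Lemma 2, so that $u_r\to L_+$. By (6), $\nabla u_r\to\nabla L_+$ weakly in $L^2_{\rm loc}$. For fixed $t$, the functions $a_{u_r}(\cdot,t)$ are equicontinuous by Cauchy–Schwarz, so they converge to $a_{L_+}(\cdot,t)$ uniformly on $B_1$. The integral in (10) therefore tends to $\kappa\nabla L$, where $\kappa=\int\varphi\,d(\Delta L_+)>0$. Since $t$ is arbitrary,
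$$
J_r/D(r)\to\kappa\nabla L\ne0.
$$
Thus $b$ does not vanish identically on $E$, and so $b(x)\ne0$.

Since $x$ is a Lebesgue point, we also have $J_r\to\kappa b(x)$. Comparing the two limits gives $D(r)\nabla L\to b(x)$. Hence
$$
r^{-1}u(x+ry)=D(r)\,u_r(y)\to(b(x)\cdot y)_+\quad\text{in }L^1_{\rm loc}.
$$
The limit does not depend on the subsequence, which proves the first assertion.

Taking Laplacians gives
$$
r^{1-n}\omega(x+r\,\cdot)\to|b(x)|\,\mathcal H^{n-1}|_{b(x)^\perp}.
$$
At density points of $\Gamma$ the same limit holds for $\omega|_\Gamma$. The criterion on approximate tangent planes finishes the proof. ∎

Suppose $\omega^+$ and $\omega^-$ are mutually absolutely continuous on a Borel set $A$. Then $\omega^\pm(A\setminus\Gamma)=0$. So the rectifiable set $A\cap G$ carries both $\omega^+|_A$ and $\omega^-|_A$, and on it both are mutually absolutely continuous with $\mathcal H^{n-1}$. This is the main theorem of [AMTV].

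## 5. The supplementary statements of Kenig, Preiss and Toro

The introduction of [KPT] lists two further statements.

The first splits $\Gamma^*$, up to a null set, into $\Gamma_g^*$ and $\Gamma_b^*$. On $\Gamma_g^*$ the upper density $\limsup_{r\to0}r^{1-n}\omega(B(x,r))$ is positive and finite, and on $\Gamma_b^*$ it is zero. Theorem B gives the stronger conclusion $\omega^\pm(\Gamma^*\setminus\Gamma_g^*)=0$. On $\Gamma_g^*$, the measure $\mathcal H^{n-1}$ is $\sigma$-finite and mutually absolutely continuous with $\omega^\pm$, by the usual density comparison [F, Proposition 2.2].

The second says that all of $\Gamma^*$ is rectifiable if $\Omega^+$ is two-sided locally NTA and $\mathcal H^{n-1}|_{\partial\Omega^+}$ is locally finite. This needs no harmonic measure. In this case $\Omega^+$ has locally finite perimeter. By the corkscrew conditions, its Lebesgue density is neither $0$ nor $1$ at any boundary point. For a set of locally finite perimeter, the set of such points is rectifiable by the theorems of De Giorgi and Federer [AFP, §3.5].
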